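# Short proofs of the 2d − 2 bound for trees of spheres and for rescaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arfeux proved that a degree $D$ dynamical system of topological trees of spheres has at most $2D-2$ cycles of spheres that are not postcritically finite. He deduced Kiwi's theorem: a sequence of degree $d$ rational maps has at most $2d-2$ dynamically independent rescalings whose limits are not postcritically finite. We give short, self-contained proofs of both theorems. The proof of the first uses only paths in trees and the classical Riemann–Hurwitz formula. The proof of the second uses Hurwitz's theorem on univalent functions and the pigeonhole principle, with no trees, valued fields or compactified moduli spaces.

## 1. Introduction

We prove the two main theorems of [A]. The definitions are recalled in Sections 2 and 3.

**Theorem A** ([A, Theorems 1 and 3.8]). *In a dynamical system of topological trees of spheres of degree $D$, let $c_1,\dots,c_r$ be critical points whose forward orbits are infinite and pairwise disjoint. Then $r\le 2D-2$. In particular, at most $2D-2$ cycles of spheres are not postcritically finite.*

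**Theorem B** ([K, Theorem 2], [A, Theorem 2]). *A sequence of rational maps of degree $d\ge2$ has at most $2d-2$ pairwise dynamically independent rescalings whose rescaling limits are not postcritically finite.*

### Previous proofs

Kiwi [K] first proves Theorem B for holomorphic families, using dynamics on the Berkovich line over the completed field of Puiseux series. He then shows that rescalings of sequences are realized by holomorphic families.

Arfeux [A] proves Theorem A by developing an Euler characteristic for subgraphs, restrictions of covers, and a Riemann–Hurwitz formula for components of preimages. Along each infinite critical orbit he assembles a union of pieces of branches. He shows that these unions are disjoint and that each contains a critical leaf. To deduce Theorem B, he marks repelling cycles, quotes two compactness theorems for marked spheres and their covers, and proves extension lemmas for the limiting trees.

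Later work follows Kiwi's strategy. Nie [N] treats families over non-Archimedean fields. Favre and Gong [FG] extend the finiteness statement to generalized rescaling limits, using ultrafilters and Berkovich spaces.

### What is new

The contribution is the two proofs, which are independent of each other. The idea of assigning a critical orbit of the global map to each cycle is Kiwi's. We make the assignment more directly.

* For Theorem A, we examine a single point of each critical orbit: its first exit from the finite set of points at which the iterable spheres face one another. The branch of the *target* tree at that point contains a critical *value*. This removes the calculus of subgraphs, the restricted covers and the unions of branches.
* For Theorem B, we apply the persistence of critical values to a *high iterate* of the rescaling limit. This passes in one step over all visits of the critical orbit to points where convergence fails. The degeneration at those points never has to be analysed, so no limiting space is needed.

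The auxiliary lemmas have precedents, and all are proved here. Lemma 1 is in [A]. Lemma 2 is a finite-tree analogue of a Berkovich lemma of Kiwi (restated in [N, §4]); related path arguments appear in [A, §2] and [A′, §2]. Lemma 3 is a standard type of statement about degenerating maps; compare [L].

We neither use nor reprove Arfeux's correspondence between rescalings and periodic spheres, or Kiwi's finer classification for $d=2$.

## 2. Trees of spheres

### Definitions

These are the definitions of [A]. A *tree of spheres* $T^X$ is a finite tree with leaf set $X$, where $|X|\ge3$, whose other vertices, called *internal*, have valence at least $3$. Each internal vertex $v$ carries a topological sphere $S_v$, and the edges at $v$ are assigned distinct *attaching points* on $S_v$. Write $S_v^*$ for $S_v$ minus its attaching points.

For a vertex $u\ne v$, let $a_v(u)\in S_v$ be the attaching point of the first edge of the path from $v$ to $u$. The *branch* at an attaching point $x\in S_v$ is the set of vertices $u\neq v$ with $a_v(u)=x$. For distinct internal vertices $v,w$ and any leaf $z$,

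$$a_v(z)=a_v(w)\qquad\text{or}\qquad a_w(z)=a_w(v). \tag{1}$$

Indeed, if the second equality fails, the path from $v$ to $z$ passes through $w$.

A *cover* consists of a map $F:T^Y\to T^Z$ and, for each internal vertex $v$ of $T^Y$, a branched covering $f_v:S_v\to S_{F(v)}$, subject to the following conditions.

* $F$ sends leaves to leaves, internal vertices to internal vertices, and each edge $\{v,w\}$ to an edge $\{F(v),F(w)\}$.
* $f_v$ restricts to an unbranched covering $S_v^*\to S_{F(v)}^*$, and sends the attaching point of each edge $e$ to that of $F(e)$.
* If an edge joins two internal vertices, the local degrees at its two attaching points agree.

The degree of an edge is the local degree at its attaching points. The degree of a leaf is that of its edge, and the degree of an internal vertex $v$ is $\deg f_v$. A vertex or edge is *critical* if its degree is at least $2$. Thus both endpoints of a critical edge are critical. A *critical value of $F$* is the image of a critical leaf.

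Let $e'$ be an edge of $T^Z$ with an endpoint $w$. Then

$$\sum_{F(v)=w}\deg v=\sum_{F(e)=e'}\deg e .$$

This is immediate if $w$ is a leaf. Otherwise it follows by counting preimages of the attaching point of $e'$ on $S_w$. As $T^Z$ is connected, all these sums have the same value $D$, the *degree* of the cover.

A *dynamical system of trees of spheres* is a cover together with a tree of spheres $T^X$, where $X\subset Y\cap Z$, that is compatible with $T^Y$ and $T^Z$. We need only this part of the definition of compatibility: every internal vertex $v$ of $T^X$ is internal in all three trees, and the sphere $S_v$ and the map $a_v|_X$ are the same in all three.

For distinct internal vertices $v,w$ of $T^X$, it follows that

$$a_v(w)\ \text{ is the same point in all three trees.} \tag{2}$$

To see this, choose $z_1,z_2,z_3\in X$ with distinct images under $a_w$. By (1), in each tree $a_v(w)$ equals at least two of $a_v(z_1),a_v(z_2),a_v(z_3)$, and these three points do not depend on the tree.

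Let $P$ be the set of internal vertices of $T^X$ whose successive images under $F$ all remain internal vertices of $T^X$. Then $F(P)\subset P$, and the maps $f_v$ define a self-map $f$ of $\bigsqcup_{v\in P}S_v$. Points of other spheres can be iterated only finitely many times, so the points $c_i$ of Theorem A are critical points of $f$. A *cycle of spheres* is a periodic orbit of $F$ in $P$. It is *not postcritically finite* if one of its spheres contains a critical point with infinite orbit.

### Two lemmas on covers

**Lemma 1.** *A cover of degree $D$ has at most $2D-2$ critical values.*

*Proof.* In a tree, the sum of $2-\operatorname{valence}(v)$ over all vertices is $2$. Hence the punctured spheres $S_v^*$ of $T^Y$ have total Euler characteristic $2-|Y|$, and those of $T^Z$ have total $2-|Z|$. The former cover the latter with $D$ sheets, so $2-|Y|=D(2-|Z|)$. Therefore

$$\sum_{y\in Y}(\deg y-1)=D|Z|-|Y|=2D-2. \qquad\square$$

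**Lemma 2.** *Let $v\ne w$ be vertices of $T^Y$ with $v$ internal. Put $x=a_v(w)$, and let $B$ be the branch of $T^Z$ at $f_v(x)$. If $x$ is a critical point of $f_v$, or if $F(w)\notin B$, then $B$ contains a critical value of $F$.*

*Proof.* Distances in $T^Z$ are measured from $F(v)$. Let $v=u_0,u_1,\dots,u_m=w$ be the path from $v$ to $w$, and note that $F(u_1)\in B$.

We first find a critical vertex that maps into $B$. If $x$ is critical, take $u_1$. If $F(w)\notin B$, choose $i$ with $F(u_i)\in B$ as far away as possible. Then $0<i<m$, and the image path turns back at $F(u_i)$, that is, $F(u_{i-1})=F(u_{i+1})$. So $f_{u_i}$ identifies two attaching points, and $u_i$ is critical.

Now, among all critical vertices of $T^Y$ that map into $B$, choose $u$ with $F(u)$ as far away as possible. Suppose that $u$ is internal, of degree $\delta\ge2$. The total ramification of $f_u$ is $2\delta-2$, and one fibre carries at most $\delta-1$. So there are two critical edges at $u$ with distinct images. One of these images leads away from $F(v)$. The other endpoint of the corresponding edge is critical and maps farther into $B$, a contradiction. Hence $u$ is a leaf, and $F(u)\in B$ is a critical value. $\square$

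### Proof of Theorem A

The finite set

$$N=\{a_v(w): v,w\in P,\ v\ne w\}$$

is the same for $T^Y$ and $T^Z$, by (2). Let $y_i$ be the first point of the infinite orbit $f(c_i),f^2(c_i),\dots$ that is not in $N$.

We claim that the branch $B$ of $T^Z$ at $y_i$ contains a critical value $z_i$ of $F$. Let $x\in S_v$ be the point preceding $y_i$ in the orbit of $c_i$. Then $x=c_i$ or $x\in N$. In both cases $x$ is an attaching point of $T^Y$, so $B$ is defined.

* If $x=c_i$, then $x$ is critical and Lemma 2 applies.
* If $x=a_v(w)$ with $w\in P$, then $F(w)\in P$. But $B$ contains no vertex of $P$, because $y_i\notin N$. So $F(w)\notin B$, and Lemma 2 applies again.

Suppose that $z_i=z_j=z$ with $i\ne j$. Then $y_i=a_v(z)$ and $y_j=a_w(z)$ in $T^Z$, for some $v,w\in P$. The orbits are disjoint, so $y_i\neq y_j$ and hence $v\ne w$. By (1), one of $y_i,y_j$ lies in $N$, which is false.

Thus $z_1,\dots,z_r$ are distinct, and $r\le 2D-2$ by Lemma 1. The statement about cycles follows because orbits on different cycles of spheres are disjoint. $\blacksquare$

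## 3. Rescaling limits

### Definitions

For rational maps $G_n$ and $G$, write $G_n\rightsquigarrow G$ if $G_n\to G$ locally uniformly, in the spherical metric, outside some finite *exceptional set* $E\subset\widehat{\mathbb C}$. Equivalently,

$$z_n\to z\notin E\quad\Longrightarrow\quad G_n(z_n)\to G(z). \tag{3}$$

We use two standard observations (compare [D]).

**(a)** *If $G_n\rightsquigarrow G$ and $G$ is nonconstant, then $G_n^k\rightsquigarrow G^k$ for each $k\ge1$.* Apply (3) $k$ times, with the finite exceptional set $\bigcup_{0\le j<k}G^{-j}(E)$.

**(b)** *Every sequence of rational maps of a fixed degree has a subsequence with $G_n\rightsquigarrow G$, where $G$ is rational, possibly constant.* Write $G_n=[P_n:Q_n]$ with homogeneous polynomials whose joint coefficient vector has norm $1$. Pass to a subsequence along which $(P_n,Q_n)\to(P,Q)\neq(0,0)$. Then $G_n\to[P:Q]$ away from the finitely many common zeros of $P$ and $Q$.

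The following definitions are from [K]. Let $(f_n)$ be a sequence of rational maps of degree $d\geq 2$. A sequence $(M_n)$ of Möbius transformations is a *rescaling* if

$$M_n^{-1}f_n^{\,p}M_n\rightsquigarrow g$$

for some $p\ge1$ and some rational map $g$ of degree at least $2$. The least such $p$ is the *period*, and the corresponding $g$ is the *rescaling limit*. The map $g$ is *postcritically finite* if all its critical points have finite orbits. (Another admissible exponent $p'$ gives a limit $h$ with $h^p=g^{p'}$, by (a), so this property does not depend on the exponent.)

Two rescalings $(M_n)$ and $(L_n)$ with periods dividing $q$ are *dynamically dependent* if, along some subsequence and for some $1\le m\le q$,

$$L_n^{-1}f_n^{\,m}M_n\rightsquigarrow g_1,\qquad M_n^{-1}f_n^{\,q-m}L_n\rightsquigarrow g_2, \tag{4}$$

with $g_1$ and $g_2$ nonconstant. Otherwise they are *dynamically independent*.

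### Critical values persist

The next lemma holds even when the critical point lies in the exceptional set.

**Lemma 3.** *Let $G_n\rightsquigarrow G$, with all maps nonconstant. Every critical value $x$ of $G$ is the limit of a sequence $x_n$, where $x_n$ is a critical value of $G_n$ for all large $n$.*

*Proof.* Otherwise, along a subsequence, some open disc $U$ about $x$ contains no critical value of $G_n$. Then $G_n:G_n^{-1}(U)\to U$ is an unbranched covering of a disc, so $G_n$ is injective on each connected subset of $G_n^{-1}(U)$.

In suitable local coordinates at a critical point above $x$ and at $x$, we have $G(\zeta)=\zeta^e$ with $e\ge2$. Let $A=\{\varepsilon<|\zeta|<2\varepsilon\}$, with $\varepsilon$ so small that $\overline A$ misses the exceptional set and $G(\overline A)\subset U$. For large $n$ we have $G_n(A)\subset U$, so $G_n$ is injective on $A$. By Hurwitz's theorem, $G$ is injective or constant on $A$. But $\zeta^e$ is neither. $\square$

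### Proof of Theorem B

Suppose we are given $2d-1$ rescalings whose limits are not postcritically finite. We show that two of them are dynamically dependent. Periods and limits always refer to the original sequence.

List the critical values of $f_n$ as $v_{1,n},\dots,v_{2d-2,n}$, in any order and with repetitions if necessary. Say that a rescaling $(M_n)$ of period $p$ *captures* the index $i$ if, for some $j\ge0$, the limits

$$\lim_{n\to\infty}M_n^{-1}f_n^{\,j+pt}(v_{i,n}),\qquad t=0,1,2,\dots,$$

exist and are pairwise distinct. This property passes to subsequences.

**Step 1: along a subsequence, each of the rescalings captures an index.**

Let $G_n=M_n^{-1}f_n^{\,p}M_n\rightsquigarrow g$, with exceptional set $E$, and let $c$ be a critical point of $g$ with infinite orbit. This orbit visits each point of $E$ at most once. So we can choose $k\ge1$ such that the whole orbit of $x=g^k(c)$ avoids $E$.

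The point $x$ is a critical value of $g^k$. By (a) and Lemma 3, it is a limit of critical values of $G_n^k=M_n^{-1}f_n^{\,pk}M_n$. By the chain rule, these are the points

$$M_n^{-1}f_n^{\,j}(v_{i,n}),\qquad 1\le i\le 2d-2,\quad 0\le j<pk .$$

Pass to a subsequence along which $i$ and $j$ are constant, so that $M_n^{-1}f_n^{\,j}(v_{i,n})\to x$. Since the orbit of $x$ avoids $E$, repeated use of (3) gives

$$M_n^{-1}f_n^{\,j+pt}(v_{i,n})\to g^t(x)\qquad\text{for all }t\ge0 .$$

These limits are pairwise distinct, so $(M_n)$ captures $i$. Do this for each of the $2d-1$ rescalings in turn, passing to a further subsequence each time.

**Step 2: two rescalings that capture the same index are dynamically dependent.**

Suppose that $(M_n)$ and $(L_n)$ both capture $i$, and let $q$ be any common multiple of their periods. Then there are $j,l\ge0$ such that, for all $t\ge0$,

$$M_n^{-1}f_n^{\,j+qt}(v_{i,n})\to x_t,\qquad L_n^{-1}f_n^{\,l+qt}(v_{i,n})\to y_t,$$

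where the $x_t$ are pairwise distinct and so are the $y_t$. After adding a multiple of $q$ to $j$ or to $l$ and reindexing, we may assume that $m=l-j$ satisfies $1\le m\le q$.

By (b), the two limits in (4) exist along a subsequence. For all large $t$, the points $x_t$ and $y_t$ avoid the two exceptional sets, so (3) gives

$$g_1(x_t)=y_t,\qquad g_2(y_t)=x_{t+1}.$$

Thus $g_1$ and $g_2$ take infinitely many values. They are therefore nonconstant, and the two rescalings are dynamically dependent.

There are $2d-1$ rescalings and only $2d-2$ indices, so two rescalings capture the same index. $\blacksquare$

**Remark.** Both proofs use the degree only to bound the number of distinct critical values. So in Theorem A one may replace $2D-2$ by the number of critical values of $F$. In Theorem B one may replace $2d-2$ by any $s$ such that infinitely many $f_n$ have at most $s$ critical values. For polynomials the bound is $d-1$, since the fixed critical value $\infty$ cannot be captured.
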